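# Elastic Energy and Low-Temperature Structure of the Chiral Continuous Spin Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernodub, Lundgren and Niemi reported from simulations that a self-avoiding chain with a local curvature and torsion energy collapses at low temperature. We determine rigorously what it costs to compress this chain in equilibrium. Let $T$ be small and $\ell=1/T$. We prove that the free energy needed to bring $N$ monomers to radius of gyration $R$ is $TN^2/R^3$, up to powers of $\ln\ell$. This holds uniformly for $N$ from about $\ell^3$ to infinity, and for densities from about $\ell^{-3}$ to about $\ell^{-1}$. Consequently $R_g$ is at least $\ell N^{1/3}$, again up to logarithms, and the power of $\ell$ is optimal. The reported low-temperature collapse is therefore not an equilibrium property of the model.

## I. Introduction

The phases of a polymer are distinguished by the growth of its radius of gyration, $R_g\approx R_0N^\nu$. A collapsed chain has $\nu=1/3$, a random walk (RW) has $\nu=1/2$, and a self-avoiding walk has $\nu\approx0.59$. In Flory's mean field theory, excluded volume resists compression with a free energy proportional to $N^2/R^3$ [1].

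Chernodub, Lundgren and Niemi [2] simulated the chiral homopolymer of [3], which has a hard core and no attraction. They reported all three phases. In the low-temperature limit they found $\nu\approx0.348$ with a temperature independent $R_0\approx3.25$ Å. Later simulations of a related energy found a rod at low temperature unless an attraction is added [4].

For chains of persistence length $\ell$, scaling theory predicts RW behavior for $\ell\ll N\ll\ell^3$, and mean field behavior at intermediate densities [5]. The crossovers have been studied numerically [6]. Rigorous results in three dimensions are scarce [7]. Packing gives only $R_g\ge{\rm const}\cdot N^{1/3}$. Semiflexible chains have been treated without excluded volume [8], and constructions of the Edwards measure [9] correspond to bounded $N/\ell^3$.

Here we prove Flory's compression law for the model of [2], with its hard core, uniformly in $N$. We know of no earlier bound of this kind. The main difficulty is that loops of the size of a persistence length cost free energy $N/\ell^2$. This can be far larger than $N^2/R^3$, and it must cancel in the comparison.

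Several tools have well-known antecedents. Lemma 5 combines dimerization [10] with a weak coupling bootstrap in the spirit of [9, 11]. Lemma 2 applies the Gaussian shifts of Malliavin calculus to pivot moves [12]. Lemma 8 is a second moment argument of the kind used for intersections of random walks [13].

## II. The Model

The energy of [2] is

$$E=\sum_{i=1}^{N-1}a\{1-\cos\omega(\kappa_i-\kappa_{i+1})\}+\sum_{i=1}^NU(\kappa_i,\tau_i),\qquad U=b\kappa^2\tau^2+c(\kappa^2-m^2)^2+d\tau. \tag{1}$$

We measure lengths in units of the bond and use the discrete Frenet equations in the form given in [4]:

$$F_i=F_{i-1}O_3(\tau_i)O_2(\kappa_i),\qquad r_i=r_{i-1}+F_ie_3 .$$

Here $O_k$ is the rotation about $e_k$. The steric constraint is $|r_i-r_j|\ge z$ for $|i-j|\ge2$, where $0<z<1$. A violation is called an *overlap*. We let $R_g^2$ be the mean square distance of $r_0,\dots,r_N$ from their center of mass.

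As written, the model has no equilibrium state. If all $0<\kappa_i<1/(10N)$, no choice of the $\tau_i$ produces an overlap. Each $\tau$ integral then gives a multiple of $\kappa^{-1}\exp(d^2/4bT\kappa^2)$, which is not integrable at $\kappa=0$.

We therefore impose $|\kappa_i|,|\tau_i|\le\Lambda$. Let $Z_N$ and $\mathbf P_N$ be the resulting partition function and Gibbs measure, with the steric constraint. We assume:

1. $b>0$, and $U$ attains its minimum only at two interior points $(\pm\kappa_*,\tau_*)$, with positive definite Hessian.
2. $a(1-\cos2\omega\kappa_*)>0$ and $\sin\kappa_*\sin\tau_*\neq0$.
3. The helix $(\kappa_i,\tau_i)\equiv(\kappa_*,\tau_*)$ satisfies the steric constraint strictly.

The values in [2] are $a=4$, $\omega=4.25$, $b=5.488\cdot10^{-4}$, $c=0.5$, $m=24.7$, $d=-20$ and $z=3.7/3.8$. They satisfy the assumptions for $30\le\Lambda\le5000$. Indeed, $U\ge c(\kappa^2-m^2)^2-10^5$ forces $\kappa^2>162$ at a minimum. In that range

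$$W=\min_\tau U=c(\kappa^2-m^2)^2-d^2/(4b\kappa^2)$$

is strictly convex in $\kappa^2$. One finds $\kappa_*\approx24.690$, $\tau_*\approx29.89$ and $\cos2\omega\kappa_*\approx-0.81$. The helix rises by $h\approx0.95$ per bond, and $2h>z$.

Put $\ell=1/T$ and $\lambda=\ln\ell$.

**Theorem.** *There are $p_1,p,T_0>0$ with the following property. Let $T<T_0$ and $L=\ell^3\lambda^{-p_1}$. If $N\ge L$ and the density $\rho=N/R^3$ satisfies $\lambda^p\ell^{-3}\le\rho\le\lambda^{-p}\ell^{-1}$, then*

$$\lambda^{-p}\,\frac{N^2}{R^3}\ \le\ -\ln\mathbf P_N(R_g\le R)\ \le\ \lambda^{p}\,\frac{N^2}{R^3}. \tag{2}$$

We take $p>p_1+1$. Choosing $\rho=\lambda^{2p}\ell^{-3}$ gives, for every $N\ge L$,

$$\mathbf P_N\big(R_g\le\lambda^{-2p/3}\,\ell\,N^{1/3}\big)\le e^{-\lambda N/L}. \tag{3}$$

**Conventions.** The letters $C$ and $\epsilon$ denote large and small positive constants that depend only on the model and may change from line to line. We write $f\lesssim g$ for $f\le\lambda^Cg$, and $f\asymp g$ for equality up to constant factors. A quantity is *negligible* if it is $O(e^{-\epsilon\lambda^2})$. We use the lengths

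$$\ell_0=\ell\lambda^{-4},\qquad w=\ell\lambda^2,\qquad\ell_1=\ell\lambda^8,\qquad\ell_2=\ell\lambda^{11},$$

and ignore rounding to integers.

## III. The radius of gyration

This section treats lengths up to $L$ and provides the estimates needed for the Theorem.

### A. The chain without its hard core

Let $I=[\kappa_*-\Delta,\kappa_*+\Delta]$, with $\Delta$ a small constant. A *chain* of length $n\le\ell^3$ has $\kappa_i\in I$, $\tau_i\in\mathbb R$ and weight $e^{-E/T}$, with no steric constraint. Each end is either free or coupled to a fixed value in $I$. All estimates are uniform in these boundary conditions. Given the variables outside an interval, the interval is again a chain.

In a chain,

$$\tau_i=\bar\tau(\kappa_i)+(T/2b\kappa_i^2)^{1/2}\xi_i,\qquad\bar\tau(\kappa)=-d/(2b\kappa^2),$$

where the $\xi_i$ are independent standard normal variables, independent of $\kappa$. The $\kappa_i$ have on-site potential $W+T\ln\kappa$, which is strongly convex on $I$.

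We use the covariance estimate of Otto and Menz [14, Theorem 2.3]. Suppose the one-site conditional laws have Poincaré constants $\varrho_i$, and the mixed second derivatives of the Hamiltonian are bounded by $k_{ij}$. Suppose also that the matrix $A$ with diagonal $\varrho_i$ and off-diagonal entries $-k_{ij}$ is positive definite. Then $|{\rm Cov}(f,g)|\le\sum(A^{-1})_{ij}\|\partial_if\|_2\|\partial_jg\|_2$.

The restriction to $I$ is a limit of steep convex walls. For small $\Delta$, the matrix $TA$ is tridiagonal and uniformly strictly diagonally dominant. Hence, for some $\alpha<1$,

$$|{\rm Cov}(f,g)|\le CT\sum_{i,j}\alpha^{|i-j|}\|\partial_if\|_\infty\|\partial_jg\|_\infty . \tag{4}$$

The derivative of $\mathbb E\kappa_i$ with respect to a boundary value is a covariance divided by $T$, so it decays exponentially with distance. Thus there is $\kappa_T\in I$ with

$$|\mathbb E\kappa_i-\kappa_T|\le C\Delta(\alpha^i+\alpha^{n-i}).$$

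Likewise the mean at a free end converges exponentially, as $n$ grows, to a value $\kappa_T'$. All variances are $O(T)$.

Put $O_T=O_3(\bar\tau(\kappa_T))O_2(\kappa_T)$ and $G_{ij}=F_i^{-1}F_j$. An interval is *straight* if $\|G_{ij}-O_T^{\,j-i}\|\le\epsilon_0$ for all $i<j$ in it. We fix $\epsilon_0$ small in terms of the helix, and then $\Delta\ll\epsilon_0$.

In a straight interval every bond advances at least $h/2$ along a common axis, and there are no overlaps. Long chords are nearly parallel to this axis. In particular $|r_j-r_i|$ grows by at least $h/4$ per step once $j-i>C$.

**Lemma 1.** *In any chain:*

*(a) An interval of length at most $\ell_0$ is straight, except with negligible probability.*

*(b) Let $G$ be the rotation across $w$ sites and $B$ a symmetric matrix of norm one. Then $\mathbb E[G|\kappa]$ and $\mathbb E[GBG^{\rm T}|\kappa]-\frac13{\rm tr}B$ are negligible.*

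*(c) $X=r_n-r_0$ satisfies $\mathbb E|X|^2\ge\epsilon n\min(n,\ell)$ and $\mathbb E|X|^4\le Cn^2\min(n,\ell)^2$.*

*Proof.* (a) Let $M_j=\mathbb E[G_{j-1,j}|\kappa]$, so that $\mathbb E[G_{ij}|\kappa]=M_{i+1}\cdots M_j$. By (4), splitting off the last factor from the expectation of this product costs $O(T)$. Also $\|\mathbb EM_j-O_T\|\le C|\mathbb E\kappa_j-\kappa_T|+CT$. Therefore

$$\|\mathbb EG_{ij}-O_T^{\,j-i}\|\le C\Delta+CT(j-i). \tag{5}$$

Apply concentration for strongly log-concave measures [15], first in $\xi$ and then in $\kappa$. It gives $\|G_{ij}-\mathbb EG_{ij}\|\le\lambda\sqrt{T(j-i)}\le1/\lambda$, except with negligible probability.

(b) Consider the representations on vectors and on traceless symmetric matrices. In each, averaging over $\tau_j$ fixes the axially symmetric element and contracts its orthogonal complement by $1-\epsilon T$. Since $\sin\kappa_j\ne0$, the rotation $O_2(\kappa_j)$ does not send that element to a multiple of itself. Two successive steps thus have norm at most $1-\epsilon T$.

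(c) Fix $\kappa$. Put $u_j=\sum_{k>j}M_{j+1}\cdots M_ke_3$ and $v_j=e_3+u_j$. Then $u_{j-1}=M_jv_j$, and $|u_j|\le C\ell$ by the proof of (b).

The process $r_j+F_ju_j$ is a martingale ending at $r_n$, with increments $F_{j-1}(G_{j-1,j}-M_j)v_j$. These are bounded by $C\ell\sqrt T(1+|\xi_j|)$. Burkholder's inequality gives the fourth moment bound for $n\ge\ell$, and for $n<\ell$ it is trivial.

The $j$th increment has variance $\asymp T|(O_2(\kappa_j)v_j)_\perp|^2$, where $\perp$ means perpendicular to $e_3$. This is at least $\epsilon T|(v_{j-1})_\perp|^2$. So increments $j$ and $j+1$ together contribute at least $\epsilon T|v_j|^2$, and

$$\mathbb E|X|^2\ge\epsilon T\sum_j\mathbb E|u_j|^2 .$$

The vector $u_j-M_{j+1}\cdots M_{j+k}u_{j+k}$ is the mean displacement over $k$ steps, given $\kappa$. By (5), its expectation has length at least $hk/2$ for $k\le\epsilon\ell$. Taking $k=n$ proves the lower bound for $n\le\epsilon\ell$. For larger $n$, take $k=\epsilon\ell/2$ and sum $\mathbb E(|u_j|^2+|u_{j+k}|^2)\ge\epsilon\ell^2$ over $j$. ∎

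### B. Pivots

For an interval $J=(i,j]$, let $g_J$ be the rigid motion with rotation $G_{ij}$ and translation $F_i^{-1}(r_j-r_i)$. A *pivot* is an interval of $\ell_*=\epsilon_1\ell_0$ sites, where $\epsilon_1$ is a small constant.

Suppose $J$ contains three or four disjoint pivots. Let $C_0\ell_*\le H\le D\lesssim H$, with $C_0$ a large constant. Let $\mathcal G$ be the event that:

- the pivots are straight;
- the pivots and the ends of $J$ lie within distance $D$ of each other;
- every line misses the first monomer of some pivot by at least $H$.

**Lemma 2.** *Suppose that, given all other variables, the $\xi_j$ in the pivots are independent standard normals. After removing a negligible event from $\mathcal G$, the following hold conditionally on those other variables.*

*(a) On $\mathcal G$, the motion $g_J$ has density $\lesssim D^{-3}$ with respect to Haar measure.*

*(b) Let $\gamma$ be an independent rigid motion, made of a uniform rotation by at most $\vartheta=\lambda^{-C}$ and a uniform translation by at most $\vartheta D$. Then $\mathbb P(g_J\in\mathcal A)\gtrsim\mathbb P(\mathcal G,\ g_J\gamma\in\mathcal A)$ for every measurable $\mathcal A$.*

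*Proof.* In a pivot that starts after site $k$, make the variation

$$\delta\tau_j=\sqrt{T/\ell_*}\;v\cdot O_T^{\,j-1-k}e_3,\qquad v\in\mathbb R^3 .$$

This shifts $\xi$ by a vector of norm $\asymp|v|$. Since $\tau_j$ rotates the later monomers about bond $j-1$, they acquire the angular velocity $\sqrt{T\ell_*}\,F_k(\Sigma+O(\epsilon_0))v$. Here $\Sigma$ is the average of the projections onto the vectors $O_T^{\,j}e_3$. We have $\Sigma\ge\epsilon$, because three successive bonds of the helix are linearly independent. The motion is a rotation about $r_k$, up to a velocity error of $O(\ell_*)$ times the angular speed.

A linear functional on infinitesimal motions is a force $f$ together with its field of torques. On $\mathcal G$, the torques at two of the pivots differ by at least $H|f|$, while the error is $O(\ell_*|f|)$. Measure translations in units of $D$. The derivative of $g_J$ in our nine or twelve directions is then onto, with smallest singular value $\gtrsim1$. By the Cauchy–Binet formula, some six directions already have this property. We treat each choice of six separately.

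Condition also on the part of $\xi$ orthogonal to these directions. The remaining coordinate $u\in\mathbb R^6$ is Gaussian, with covariance bounded above and below. We discard the negligible event $|u|>\lambda$. The first two derivatives of $u\mapsto g_J$ are bounded, because $\sum|\delta\tau_j|\le C\sqrt{T\ell_*}\,|v|\le|v|$.

By the inverse function theorem, the map is a diffeomorphism on a ball of radius $\lambda^{-C}$ around each $u_0\in\mathcal G$. Its Jacobian lies between $\lambda^{-C}$ and $C$, and its image contains all $g_J(u_0)\gamma$. Covering $\mathcal G$ by $\lambda^C$ such balls proves (a). The Gaussian density varies by a bounded factor on each ball, so integrating over $u_0$ proves (b). ∎

### C. The rod and RW regimes

A *hard chain* is a chain conditioned to have no overlap. A *window* is a nonempty interval of at most $w$ sites. To *open* some windows is to require only that each remaining interval, called a *piece*, has no internal overlap. Given the $\kappa_j$ in the windows, the pieces are independent hard chains and the $\xi_j$ in the windows are independent standard normals. Given the pieces, the windows are chains.

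Let $\eta(n)$ be the supremum of the overlap probability after one window is opened in a hard chain of length at most $n$. Opening $k$ windows one at a time gives the following fact:

> (O) The hard chain is the opened chain conditioned on an event of probability at least $1-k\eta(n)$.

If $k\eta(n)\le\frac12$, its probabilities are thus at most twice those of the opened chain.

**Lemma 3.** *If $\eta(n)\le\lambda^{-12}$, the bounds of Lemma 1(c) hold for every subinterval of a hard chain of length $n$. Its diameter has fourth moment at most $C(\ell n)^2$.*

*Proof.* By (O) we may isolate the subinterval, of length $s$, as a piece. Lower bounds on second moments transfer by the Cauchy–Schwarz inequality and the fourth moment bound. If $s\le\ell_1$, open the whole piece and use Lemma 1.

Otherwise open a central window of length $w$. Let $X'$ and $X''$ be the displacements of the two halves, of lengths $s'$ and $s''$. Condition on $\kappa$ in the window. By Lemma 1(b), terms linear in the rotation across it are negligible. Up to negligible errors, second moments therefore add, and

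$$\mathbb E|X'+X''|^4\le\mathbb E|X'|^4+\mathbb E|X''|^4+6\,\mathbb E|X'|^2\,\mathbb E|X''|^2 .$$

So the bounds $\epsilon\ell s\le\mathbb E|X|^2\le V\ell s$ and $\mathbb E|X|^4\le3(V\ell s)^2$ pass from the halves to their sum.

Adding the displacement of the window and applying (O) changes the constants by a factor $1+O(\lambda^{-2})$. There are only $O(\lambda)$ levels of halving, so the constants stay bounded. The diameter bound follows by dyadic chaining. ∎

Consider a piece of length between $s\ge\ell_1$ and $2s$, preceded by a window of length $w$, and put $\sigma=\sqrt{\ell s}$. Let $e$ be a unit vector fixed before the window. By Lemmas 1(b) and 3, the component $e\cdot X$ of the displacement of the piece has negligible mean, variance $\asymp\sigma^2$ and fourth moment $O(\sigma^4)$. Hence

$$\mathbb P(e\cdot X\ge\epsilon\sigma,\ \text{diameter}\le C\sigma)\ge\epsilon. \tag{6}$$

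A *unit* of scale $s$ consists of three windows of length $w$, separated by two pieces of length $s$. We place a pivot at the start of each window. Apply (6) to both pieces, the second time with $e$ perpendicular to the first displacement. Since $w\ll\sigma$, this shows that in a unit

$$\mathbb P(\mathcal G)\ge\epsilon,\qquad\text{with } D=C\sigma,\quad H=\epsilon\sigma. \tag{7}$$

**Lemma 4.** *Suppose $\eta(n)\le\lambda^{-12}$. Let $J$ be an interval of $s\ge\ell_2$ sites in a hard chain of length $n$, and let $x,y\in\mathbb R^3$ depend only on variables outside $J$. Then*

$$\mathbb P(|g_Jy-x|\le2)\lesssim(\ell s)^{-3/2}.$$

*If $y=0$ and $x$ is fixed, the bound may be multiplied by $\min(1,\ell s/|x|^2)$.*

*Proof.* Open $O(\lambda^2)$ windows so that no piece straddles an end of $J$, and so that $J$ contains $\lambda^2$ units of scale $s/(3\lambda^2)$, separated by single sites. Given the separating sites, the units are independent. By (7), one of them satisfies $\mathcal G$, except with negligible probability.

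Given all other variables, our event confines the motion of that unit to a set of Haar measure $O(1)$. Lemma 2(a) and a sum over the units prove the first claim.

For the second, let $Y$ be the total length of the windows in $J$ plus the end-to-end distances of its pieces. It does not depend on the pivot variables, and $\mathbb EY^2\lesssim\ell s$. The event requires $Y\ge|x|-2$, so Markov's inequality gives the extra factor. ∎

**Lemma 5.** *If $p_1$ is large, then for $n\le L$,*

$$\eta(n)\lesssim\sqrt{\max(n,\ell)/\ell^3}\,,\qquad\eta(n)\le\lambda^{-12}.$$

*A chain of length $n\le L$ has no overlap with probability at least $e^{-\ell/\lambda}$.*

*Proof.* Assume $\eta(n-1)\le\lambda^{-12}$, and open one window in a hard chain of length $n$. For each $s$, at most $s+w$ pairs $(i,j)$ with $j-i=s$ can overlap.

If $s>3\ell_2$, at least $s/3$ sites of $(i,j]$ lie in one piece. By Lemma 4, the overlap probability is $\lesssim(\ell s)^{-3/2}$.

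If $s\le3\ell_2$, open all of $(i,j]$, at the cost of a bounded factor. We may assume that all its subintervals of length at most $\ell_0$ are straight. This excludes an overlap when $s\le\ell_0$.

For $\ell_0<s\le3\ell_2$, divide $(i,j]$ into chords of between $\ell_0/4$ and $\ell_0/2$ sites. Successive chords are nearly parallel. If the path returns to its start, some chord must make an angle between $60^\circ$ and $70^\circ$ with the first. Pivots at the four ends of these two chords satisfy $\mathcal G$ with $D=s$ and $H=\epsilon\ell_0$, provided $\epsilon_1$ is small. There are $\lesssim1$ choices of chord. Lemma 2(a) therefore bounds the overlap probability by $\lesssim\ell^{-3}$.

Summing over pairs gives $\eta(n)\lesssim\ell^{-1}+\sqrt{n/\ell^3}$. The implied exponent does not depend on $p_1$, so the induction closes for $n\le L$.

For the last claim, halve the chain repeatedly by opening single sites, and open pieces shorter than $\ell$ entirely. The logarithmic cost is at most $C\sum_s(L/s)\eta(s)\lesssim L/\ell^2$, where $s\ge\ell$ is dyadic. This is below $\ell/\lambda$ for large $p_1$. ∎

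### D. Return to the full model

**Lemma 6.** *For $N\le L$, the measure $\mathbf P_N$ is within $e^{-\epsilon\ell}$, in total variation, of the equal mixture of the hard chain with free ends and its image under $\kappa\to-\kappa$. Moreover, $Z_N$ is at most three times the total weight of that hard chain.*

*Proof.* Normalize $\min U=0$, and let $Z_n^0$ be the partition function without the steric constraint. The coupling is nonnegative, so $Z^0_{n+k}\le Z_n^0Z_k^0$.

When two independent copies are joined, the adjacent values of $\kappa$ are identically distributed. By pigeonhole, they are within $\sqrt T$ of each other with probability at least $\epsilon\sqrt T$. Hence $Z^0_{2n}\ge\epsilon\sqrt T(Z^0_n)^2$. With $\mu=\lim(Z_n^0)^{1/n}$, it follows that

$$\mu^n\le Z_n^0\le CT^{-1/2}\mu^n,\qquad\mu\ge\epsilon T^{3/2}.$$

If two adjacent values of $\kappa$ are not both in $I$ or both in $-I$, their energy is at least $\epsilon$. Cutting out these two sites bounds the probability of such a defect by $CT^{-1}\mu^{-2}e^{-\epsilon\ell}$. Within a chain, $|\tau_j|>\Lambda$ also has probability at most $e^{-\epsilon\ell}$. By Lemma 5, imposing the steric constraint multiplies these probabilities by at most $Ce^{\ell/\lambda}$. ∎

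The map $\kappa\to-\kappa$ rotates the polymer by $\pi$, so all estimates hold for both signs. Lemmas 3, 5 and 6 show that under $\mathbf P_N$,

$$\langle R_g^2\rangle\asymp N\min(N,\ell)\qquad(N\le L). \tag{8}$$

At $N=L$ this matches (3) up to logarithms. The power of $\ell$ in (3) is therefore optimal.

## IV. Elastic energy

We now prove the Theorem. Divide the $N$ sites into consecutive *blocks* of lengths $s_j$. Dropping the couplings and steric constraints between blocks gives

$$Z_N\le\prod_jZ_{s_j}. \tag{9}$$

For a given scale $s$, write $\sigma=\sqrt{\ell s}$ and $\zeta=\sqrt{s/\ell^3}=s^2/\sigma^3$.

### A. Upper bound on the cost

**Lemma 7.** *There are constants $\epsilon_2,C_2$ with the following property. Let $2\ell_2\le s\le L/4$, and let the block lengths $s_1,\dots,s_n$ lie in $[s,2s]$. Let $x_0=0,x_1,\dots,x_n$ be points with $|x_j-x_{j-1}|\le\epsilon_2\sigma$. Suppose that no ball of radius $\sigma$ contains more than $K$ of them, where $K\zeta\le\lambda^{-C_2}$.*

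*Then the self-avoiding configurations whose $j$th block stays within $C\sigma$ of $x_j$, for every $j$, have total weight at least $\epsilon^n\prod_jZ_{s_j}$.*

*Proof.* Sample the blocks as independent hard chains with free ends, and concatenate them. Call block $j$ *acceptable* if:

- all its $|\tau_i|\le\Lambda$;
- both its end values of $\kappa$ are within $C\sqrt T$ of $\kappa_T'$;
- its diameter is at most $C\sigma$;
- its displacement has component at least $2\epsilon_2\sigma$ in the direction from its starting point to $x_{j-1}$.

Open a window at each end and use (6). Given the earlier blocks, block $j$ is then acceptable with probability at least some constant $\epsilon_3>0$.

An acceptable block that starts more than $C\sigma$ from $x_{j-1}$ reduces its distance to that point by at least $\epsilon_2\sigma$. So acceptable blocks follow the points $x_j$ within distance $C\sigma$. The Boltzmann factor of the coupling between two acceptable blocks is at least $\epsilon$.

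Fix $j-1$ acceptable blocks. We bound the probability that blocks $j$ and $j+1$ are acceptable and that block $j+1$ overlaps an earlier block.

For an overlap with block $j$, restore the coupling between the two, at the cost of a constant factor. The probability is then at most $C\eta(L)$. Among the blocks before $j$, only $CK$ are within reach. Lemma 4, applied to block $j$, bounds their contribution by $\lesssim Ks^2\sigma^{-3}=K\zeta$. The total is $o(1)$ if $C_2$ is large.

Call a history *safe* if the next block is acceptable and overlaps it with conditional probability at most $\epsilon_3/4$. By Markov's inequality, block $j$ is acceptable and produces an unsafe history with probability $o(1)$. Thus a safe, acceptable, self-avoiding history extends to another such history with probability at least $\epsilon_3/2$. Multiplying by the block weights and the couplings, and using Lemma 6, proves the lemma. ∎

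To prove the right inequality in (2), take $s=\lambda^{-C_2-1}/\rho$. For large $p$ we have $2\ell_2\le s\le L/4$ and

$$(R/\sigma)^3\ge N\rho^{1/2}\ell^{-3/2}\ge\lambda^{p/2-p_1}\gg1 .$$

Let the points $x_j$ run back and forth along a path that visits each vertex of a grid of spacing $\sigma$ once, in a cube of side $R/4$. Then $K\le C(1+n\sigma^3/R^3)$, so $K\zeta\le C(\zeta+\rho s)\le\lambda^{-C_2}$. Every configuration in Lemma 7 has $R_g\le R$. By (9),

$$\mathbf P_N(R_g\le R)\ge\epsilon^{N/s},$$

which is the required bound.

### B. Collisions in a crowded region

Take $s=\lambda^q/\rho$ and $k=\lambda^{q'}$, and use $n$ blocks of lengths between $4ks$ and $8ks$. The exponents $q$ and $q'$ are chosen below, and $p$ is chosen last. All the scale requirements of Section III then hold, and the implied exponents do not depend on $q$, $q'$ or $p$.

Lemma 7, with the $x_j$ equally spaced on a line, gives $Z_N\ge\epsilon^n\prod Z_{s_j}$. This is the step that cancels the cost of short loops. It follows that $\mathbf P_N(R_g\le R)$ is at most $C^n$ times the probability that independent Gibbs blocks have no overlap and $R_g\le R$.

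By Lemma 6, we may replace each block by a hard chain, except that it is *defective* with probability at most $e^{-\epsilon\ell}$. In each non-defective block we open $O(k)$ windows to form $k$ *stages*, separated by single sites. For large $p$, this costs a factor of at most two per block. Calling the resulting law $\mathbb Q$, we have

$$\mathbf P_N(R_g\le R)\le C^n\,\mathbb Q(\text{no overlap},\ R_g\le R). \tag{10}$$

A stage consists of a unit of scale $s$, followed by a piece called its *probe*. Let $r=\vartheta D$ be the translation range in Lemma 2(b) for this unit. The probe has length $s'=r^2/(\lambda\ell)$, so that $s\lesssim s'\le s$. We condition on all variables outside the stages, which makes the stages independent, and reveal them in order.

In each probe we *mark* strings of $\ell_0$ consecutive monomers, separated by gaps of length $\ell_2$. The number $\beta$ of marked monomers satisfies $s\lesssim\beta\le s$. A probe is *good* if its diameter is at most $r/10$ and its strings are straight. By Lemmas 1 and 3 and (O), this has probability $1-o(1)$.

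Define

$$\varphi(t)=\frac1{(1+t)^2}+\frac1{\ell(\ell+t)} .$$

For each marked monomer $y$ and each $t\ge0$,

$$\mathbb E\Big[\mathbf 1_{\rm good}\,\#\{\text{marked }y':\ \big||y'-y|-t\big|\le2\}\Big]\lesssim(1+t)^2\varphi(t). \tag{11}$$

Indeed, the string containing $y$ contributes $O(1)$ by straightness. For the other strings, cover the shell by $C(1+t)^2$ unit balls and use Lemma 4, together with

$$\sum_{j\ge\ell}(\ell j)^{-3/2}\min(1,\ell j/t^2)\le\frac{C}{\ell(\ell+t)} .$$

The *energy* between two sets of marked monomers is $\sum\varphi(|x-y|)$, over $x$ in one and $y$ in the other. Put $K=\lceil1/\zeta\rceil$. Partition space into cubes of side $r/10$. Each cube keeps a list of at most $K$ probes, initially empty. A stage is *regular* if:

- its unit satisfies $\mathcal G$ and its probe is good;
- the energy of the probe with itself is at most $\lambda^C\beta$;
- so is its energy with the current list of the cube where it starts.

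The probe of a regular stage is added to that list, unless the list is full. Thus a full list has self-energy $\lesssim K\beta$.

Given the past, a stage is regular with probability at least $\epsilon$. The first condition holds with such a probability by (7). The other two follow from Markov's inequality and two bounds on expectations.

First, by (11), the expected self-energy of a good probe is

$$\lesssim\beta\sum_{t\le r}(1+t)^2\varphi(t)^2\lesssim\beta(1+r/\ell^2)\lesssim\beta .$$

Second, on $\mathcal G$ only $\lesssim1$ cubes can be reached, and their lists contain $\lesssim K\beta$ marked monomers. By Lemma 2(a), a given probe monomer lies in a given unit ball with probability $\lesssim\sigma^{-3}$. The integral of $\varphi$ over a ball of radius $C\sigma$ is $O(\sigma^2/\ell)$. Hence the expected energy with the list is $\lesssim K\beta^2/(\ell\sigma)\le K\zeta\beta\le2\beta$.

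Call a stage *exposed* if its unit satisfies $\mathcal G$ and its probe starts in a cube whose list is already full.

**Lemma 8.** *There is $\theta=\lambda^{-C}$ such that, at each stage,*

$$\mathbb Q(\text{the probe overlaps an earlier monomer}\mid\text{past})\ge\theta\,\mathbb Q(\text{exposed}\mid\text{past}).$$

*Proof.* Work in the initial frame of the stage, and let $g$ be the motion of its unit. By Lemma 2(b), applied with the shape of the probe fixed, it suffices to show the following. Given an exposed unit, a probe placed by $g\gamma$ overlaps the full list with probability $\gtrsim1$.

Let $A$ be the set of $K\beta$ marked monomers of that list. For a good probe, let $\mathcal N$ count the pairs with $|g\gamma y-x|<z$, where $x\in A$ and $y$ is marked. Otherwise set $\mathcal N=0$. We have $|g^{-1}x|<0.3r$ and $|y|\le0.1r$, and the translation part of $\gamma$ is uniform in a ball of radius $r$. Therefore

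$$\mathbb E\mathcal N\ge\epsilon K\beta^2r^{-3}.$$

For two pairs $(x,y)$ and $(x',y')$ to occur together, the rotation must carry $y-y'$ to within distance 2 of a given vector of length $t=|x-x'|$. The rotation has density $\lesssim1$. So this has probability $\lesssim(1+t)^{-2}$, and it requires $\big||y-y'|-t\big|\le2$. Using (11),

$$\mathbb E\mathcal N^2\lesssim r^{-3}\beta\sum_{x,x'\in A}\varphi(|x-x'|)\lesssim K\beta^2r^{-3}.$$

Consequently the probability that $\mathcal N>0$ is at least

$$\frac{(\mathbb E\mathcal N)^2}{\mathbb E\mathcal N^2}\gtrsim\frac{Ks^2}{\sigma^3}=K\zeta\ge1 .\qquad∎$$

### C. Lower bound on the cost

Put $M=nk$, so that $N\le8sM$. At least half the blocks are non-defective, except with probability $2^ne^{-\epsilon\ell n}$. There are then at least $\epsilon_4M$ regular stages, for a constant $\epsilon_4>0$, except with probability $e^{-\epsilon M}$.

Suppose that this holds and that $R_g\le R$. For large $p$ we have $R\ge\sigma$. Each regular probe has $s'$ monomers within $r/10$ of its start. By Chebyshev's inequality, all but $\epsilon_4M/4$ of these probes start within distance $\lesssim R$ of the center of mass. That ball meets $\lesssim(R/\sigma)^3$ cubes.

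Every regular stage that is not exposed adds a probe to a list. The number of such stages in the ball is therefore

$$\lesssim K(R/\sigma)^3\le CR^3/s^2\le CM/(\rho s)=CM\lambda^{-q}.$$

Choose $q$ so that this number is below $\epsilon_4M/4$. Then at least $\epsilon_4M/2$ stages are exposed.

By Lemma 8, the product over successive stages of

$$\mathbf 1_{\{\text{the probe overlaps no earlier monomer}\}}\,\big(1+\theta\,\mathbf 1_{\rm exposed}\big)$$

is a supermartingale. Hence the probability of no overlap together with $\epsilon_4M/2$ exposed stages is at most $e^{-\epsilon\theta M}$.

Choose $q'$ so that $\theta k\ge\lambda$. Then (10) gives

$$\mathbf P_N(R_g\le R)\le C^ne^{-\epsilon\lambda n}\le e^{-n}.$$

Finally, $n\ge N/(8ks)=\frac18\lambda^{-q-q'}N^2/R^3$. This proves the left inequality in (2) and completes the proof of the Theorem. ∎

## V. Proteins and the Huang–Lei elastic energy

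In [2], the internal energy was fitted to the Huang–Lei expression for folded proteins, a linear combination of $N^{4/5}$, $(NR)^{1/2}$ and $N^2/R^3$. At fixed density only the last term is extensive. The Theorem derives a term of this form from the microscopic model, as the free energy of compression $-T\ln\mathbf P_N(R_g\le R)$. Its coefficient is $T$, up to logarithms. We obtain no information on the other two terms.

The equilibrium chain does not reach protein densities at low temperature. By (8), a chain of any fixed length is rod-like as $T\to0$. By (3), a law $R_g\approx R_0N^{1/3}$ at large $N$ would require $R_0\gtrsim1/T$. The low-temperature limit reported in [2] therefore does not describe the Gibbs measure for any of the cutoffs considered here, and without a cutoff there is no Gibbs measure.

## VI. Discussion

We have shown that at low temperature the chiral homopolymer has the size of a rod up to $N\sim1/T$, and that of a random walk up to $N\sim T^{-3}$. All longer chains resist compression according to Flory's law, with no upper limit on $N$. The density range in (2) agrees, up to logarithms, with the range in which this law is expected. Below $\ell^{-3}$, scaling theory predicts swelling corrections [1, 5]. Above $\ell^{-1}$, stiff segments are expected to align [16].

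Several questions remain open. We do not determine $\nu$ as $N\to\infty$ at fixed $T$. In particular, (3) does not exclude $\nu=1/3$ with a prefactor that diverges as $T\to0$, although we expect the self-avoiding value. We have not computed $T_0$ or optimized the logarithms. Nor do we prove that the free energy is analytic in $T$.

## References

1. P.-G. de Gennes, *Scaling Concepts in Polymer Physics* (Cornell University Press, 1979).
2. M. N. Chernodub, M. Lundgren and A. J. Niemi, arXiv:1008.4552.
3. U. H. Danielsson, M. Lundgren and A. J. Niemi, arXiv:0902.2920.
4. A. Sinelnikova, A. J. Niemi and M. Ulybyshev, arXiv:1501.05267.
5. D. W. Schaefer, J.-F. Joanny and P. Pincus, Macromolecules **13**, 1280 (1980).
6. H.-P. Hsu, W. Paul and K. Binder, arXiv:1010.0639.
7. G. Slade, arXiv:1808.04476.
8. O. Hryniv and Y. Velenik, arXiv:0902.0694.
9. M. J. Westwater, Commun. Math. Phys. **72**, 131 (1980); E. Bolthausen, Probab. Theory Relat. Fields **97**, 81 (1993).
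10. Z. Alexandrowicz, J. Chem. Phys. **51**, 561 (1969).
11. D. Brydges, J. Fröhlich and A. D. Sokal, Commun. Math. Phys. **91**, 141 (1983).
12. N. Madras and A. D. Sokal, J. Stat. Phys. **50**, 109 (1988).
13. G. F. Lawler, *Intersections of Random Walks* (Birkhäuser, 1991).
14. G. Menz, arXiv:1402.5160.
15. M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).
16. L. Onsager, Ann. N.Y. Acad. Sci. **51**, 627 (1949).
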